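\documentclass{article}
\usepackage{amsmath}
\newcommand{\E}{{\cal E}}
\newcommand{\N}{{\cal N}}
\newcommand{\T}{{\cal T}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\curl}{\nabla\times}
\newcommand{\Tr}{\mathop{\rm Tr}}

\begin{document}

\centerline{\Large\bf Bounds on the Gauge-Field Prefactor of Bubble-Nucleation Rates}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large\bf Abstract}
\begin{quote}
We prove upper and lower bounds on the gauge-field determinant that enters the
thermal bubble-nucleation rate. They hold for bubbles of any shape and for any
gauge coupling, and they involve only local integrals of the profile.
We also bound the error of the two-derivative approximation, whose higher
corrections diverge in the tail of the bubble. The method gives a
gauge-invariant definition of the coarse-grained prefactor.
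For strongly first-order electroweak transitions the determinant enhances the
rate relative to the one-loop potential, contrary to the estimate obtained by
replacing the gauge bosons with scalars.
\end{quote}
\bigskip

\paragraph{Introduction:}
A metastable phase at high temperature decays at a rate $I=A\exp(-S)$, where
$S$ is the action of the critical bubble and the prefactor $A$ contains the
fluctuation determinants around it~\cite{langer,coleman}.
In a strongly first-order electroweak transition the gauge bosons have two
roles. They generate the barrier in the potential, and they supply the largest
determinant. Their mass $M(x)$ is large inside the bubble and vanishes outside,
so no single expansion describes them everywhere.

Strumia and Tetradis~\cite{st} separated the two roles by a coarse-graining
scale $k$. They estimated the prefactor of a scalar field from one moment of its
mass profile, and treated the gauge bosons as scalars with an effective
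coupling $g$. They found a suppression of the rate,
$|\ln A|/S\geq 24\,\lambda/g$ approximately, with $\lambda$ the Higgs
self-coupling. They concluded that the saddle-point expansion fails unless the
Higgs boson is very light. The gauge-invariant definition of the prefactor and
of its ultraviolet cutoff was left open.

Gradient corrections were studied in refs.~\cite{early} and have since been
organized in a gauge-independent expansion in $\lambda/g$~\cite{gh,gauge,eks1,eks2}.
The first two terms that a gauge boson adds to the three-dimensional action are
$\Gamma_0-(11/48\pi)\N$, where
\begin{equation}
\Gamma_0=-\frac{1}{6\pi}\int d^3x\,M^3,\qquad
\N=\int d^3x\,\frac{|\nabla M|^2}{M}.
\label{defs}
\end{equation}
The later terms of the derivative expansion diverge in the tail of the
bubble~\cite{eks1,shift}. The determinant is therefore evaluated numerically,
one spherical profile at a time~\cite{baacke,eks1,shift,recent}.
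We know of no earlier bound on the error of either local approximation.

In this paper we obtain such bounds for the exact one-loop contribution $\Gamma$
of a gauge boson to the exponent:
\begin{itemize}
\item Eq.~(\ref{scalar}) shows that $\Gamma$ never exceeds the contribution of
two scalars of the same mass.
\item Eq.~(\ref{main}) confines $\Gamma-\Gamma_0$ between $-5\N/12\pi$ and
$\N/12\pi$, for every profile.
\item Eq.~(\ref{sharp}) bounds the difference between $\Gamma$ and
$\Gamma_0-(11/48\pi)\N$ by an explicit integral, which stays finite in the tail.
\end{itemize}
We then apply them to the coarse-grained prefactor and to the electroweak
transition. The proofs use a pair of complementary variational principles, a
classical device~\cite{ps}. A dual vector field was used for the related problem
of light in a dielectric in ref.~\cite{bkv}, and gradient bounds on local-density
approximations are known in density-functional theory~\cite{lls}.

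\paragraph{The gauge-field determinant:}
We work in the effective three-dimensional theory, with the temporal gauge fields
integrated out and a symmetric false vacuum. Around a Higgs background $\phi(x)$,
each broken generator contributes the quadratic action
\begin{equation}
S_2=\frac12\int d^3x\left[|\curl A|^2+M^2|A-\nabla\theta|^2\right].
\label{s2}
\end{equation}
Here $M\propto\phi$, and $M\theta$ is the Goldstone fluctuation. The Goldstone
mass term has the value $\nabla^2\phi/\phi$ that it takes on the critical
bubble, which makes $S_2$ gauge invariant.

In Landau gauge the ghosts decouple. The integral over $\theta$ gives the
Goldstone determinant, of the operator $-\nabla^2+\nabla^2\phi/\phi$, which
depends only on the shape of $\phi$. It also gives the factor $\exp(-K/2)$, with
$$K(A)=\inf_\theta\int d^3x\,M^2|A-\nabla\theta|^2=\|\Pi MA\|^2 .$$
The operator $\Pi$ projects in $L^2$ orthogonally to all fields $M\nabla\theta$.
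The remaining integral over transverse $A$ is $\exp(-\Gamma)$, where
$$\Gamma=\frac12\ln\det(1+\T),\qquad \T=F^\dagger F,\qquad
F=\Pi M(-\nabla^2)^{-1/2}.$$
From now on $M\geq0$ is any function with $M$ and $\nabla M$ square integrable
($M\in H^1$). It need not be spherical or solve a field equation.

Let $\T_0$ be $\T$ with $\Pi$ replaced by 1. Its trace is the scaleless tadpole,
which vanishes in dimensional regularization. The renormalized determinant is thus
\begin{equation}
\Gamma=\frac12\int_0^1 ds\,\Tr\left[\T(1+s\T)^{-1}-\T_0\right].
\label{ren}
\end{equation}
The operator in brackets is non-positive. We take its trace with the plane waves
$a=e\,\exp(i{\bf p}\cdot x)$, where $e$ is a real unit vector orthogonal to
${\bf p}$ and $p=|{\bf p}|$. The vector $y=Fa=\Pi Ma/p$ is square integrable, and
the diagonal element of $\T(1+s\T)^{-1}$ is
$$\big(y,(1+sFF^\dagger)^{-1}y\big)
=\min_z\left[\|y+Fz\|^2+\|z\|^2/s\right].$$
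We write $z=(-\nabla^2)^{1/2}B_T/p$, with $B_T$ transverse, and implement $\Pi$
by minimizing over the longitudinal part of a field $B$. The diagonal element
becomes $\E/(sp^2)$, with
\begin{equation}
\E=\inf_B\int d^3x\left[|\curl B|^2+W|a+B|^2\right],\qquad W=sM^2.
\label{meissner}
\end{equation}
The infimum is over smooth fields of compact support or, by density, over
$B\in H^1$. Up to normalization, $\E$ is the Meissner energy of a superconductor
with penetration depth $W^{-1/2}$ in the static external field $a$.
It is gauge invariant. Eq.~(\ref{ren}) now reads
\begin{equation}
\Gamma=\int_0^1\frac{ds}{2s}\av{\E-\int d^3x\,W},\qquad
\av{X}\equiv\sum_e\int_p\frac{X}{p^2},
\label{trace}
\end{equation}
where $\int_p=\int d^3p/(2\pi)^3$ and the sum is over two polarizations.

The same steps apply to a real scalar of mass $M$. Twice its contribution
$\Gamma_{\rm s}$ is given by eq.~(\ref{trace}), with $\E$ replaced by
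$$\inf_b\int d^3x\left[|\nabla b|^2+W|e^{i{\bf p}\cdot x}+b|^2\right].$$
The choice $B=b\,e$ in eq.~(\ref{meissner}) has $|\curl B|\leq|\nabla b|$.
Therefore
\begin{equation}
\Gamma\leq 2\,\Gamma_{\rm s}.
\label{scalar}
\end{equation}
Replacing the gauge bosons by scalars can only raise the exponent.

\paragraph{Bounds in terms of the bubble profile:}
Every $B$ gives an upper bound on $\E$. For a lower bound, take $H\in H^1$ such
that $J=\curl H$ and $|J|^2/W$ are integrable. We add the two inequalities
\begin{align*}
|\curl B|^2&\geq-2\,{\rm Re}\,H^*\cdot\curl B-|H|^2,\\
W|a+B|^2&\geq 2\,{\rm Re}\,J^*\cdot(a+B)-|J|^2/W.
\end{align*}
The terms containing $B$ cancel after integration by parts, so that
\begin{equation}
\E\geq\int d^3x\left[2\,{\rm Re}\,J^*\cdot a-\frac{|J|^2}{W}-|H|^2\right].
\label{dual}
\end{equation}

We use the frame $e_1=e$, $e_3={\bf p}/p$, $e_2=e_3\times e_1$, and define
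$$\Omega=p^2+W,\qquad f=W/\Omega,\qquad f_i=e_i\cdot\nabla f.$$
Our trial fields are the solutions for constant $W$, evaluated at the local value
of $W$, plus real corrections $\beta(x)$ and $\alpha(x)$:
$$B=e^{i{\bf p}\cdot x}(-fe_1+i\beta),\qquad
H=e^{i{\bf p}\cdot x}(ipf\,e_2+\alpha).$$
Their curls are
\begin{align*}
\curl B&=e^{i{\bf p}\cdot x}\left[-(f_3e_2-f_2e_3+p\,e_3\times\beta)
+i(\curl\beta-pf\,e_2)\right],\\
J&=e^{i{\bf p}\cdot x}\left[(p^2f\,e_1+\curl\alpha)
+ip\,(f_1e_3-f_3e_1+e_3\times\alpha)\right].
\end{align*}
We substitute them in eqs.~(\ref{meissner}) and (\ref{dual}), and integrate by
parts the terms linear in $\curl\beta$ and $\curl\alpha$. With
$p^2f^2+W(1-f)^2=p^2f$ and $p^2f/W=1-f$, we obtain $\E_-\leq\E\leq\E_+$, where
\begin{align}
\E_+=\int d^3x\Big[&p^2f+f_2^2+f_3^2+2p\,(2f_3\beta_1-f_1\beta_3)\nonumber\\
&+\Omega(\beta_1^2+\beta_2^2)+W\beta_3^2+|\curl\beta|^2\Big],
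\label{eplus}\\
\E_-=\int d^3x\Big[&p^2f-\frac{p^2}{W}(f_1^2+f_3^2)
+2\,\frac{W-p^2}{W}f_3\alpha_2-2f_2\alpha_3\nonumber\\
&-\frac{\Omega}{W}(\alpha_1^2+\alpha_2^2)-\alpha_3^2
-\frac{|\curl\alpha|^2}{W}\Big].
\label{eminus}
\end{align}
No expansion has been made. Where $M=0$, $\nabla M$ vanishes almost everywhere
and the quotients are taken to be zero.

The common term $p^2f$ reproduces the one-loop potential. Indeed
$\av{p^2f-W}=-W^{3/2}/2\pi$, and its insertion in eq.~(\ref{trace}) gives
$\Gamma_0$. For the other terms we need the integrals
\begin{equation}
\begin{aligned}
\int_p\frac{p^2}{\Omega^4}&=\frac{1}{64\pi W^{3/2}},&\qquad
\int_p\frac{p^4}{\Omega^4}&=\frac{5}{64\pi W^{1/2}},\\
\int_p\frac{p^4}{\Omega^5}&=\frac{5}{512\pi W^{3/2}},&\qquad
\int_p\frac{p^4}{\Omega^6}&=\frac{3}{1024\pi W^{5/2}}.
\end{aligned}
\label{ints}
\end{equation}
Let $u=\nabla\ln M$, so that $\nabla f=2f(1-f)u$. The polarization sum and the
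angular average turn each $f_i^2$ into $\frac23|\nabla f|^2$. In terms of
$\kappa=\sqrt W\,|u|^2/48\pi$ we find
\begin{equation}
\av{f_i^2}=2\kappa,\qquad \av{\frac{p^2f_i^2}{W}}=10\kappa,\qquad
\av{\frac{4p^2f_i^2}{\Omega}}=5\kappa,
\label{avs}
\end{equation}
while
$$\int_0^1\frac{ds}{2s}\int d^3x\,\kappa=\frac{\N}{48\pi}.$$
For $\alpha=\beta=0$ the gradient terms of $\E_+$ and $\E_-$ average to
$4\kappa$ and $-20\kappa$. This proves, for every profile,
\begin{equation}
-\frac{5}{12\pi}\,\N\;\leq\;\Gamma-\Gamma_0\;\leq\;\frac{1}{12\pi}\,\N .
\label{main}
\end{equation}

A second lower bound is useful where $M$ is small. Fix $q>0$. For $p<q$ we use
only $\E\geq0$, together with $f\leq W/p^2$. For $p>q$ we use $\E_-$ with
$\alpha=0$, together with $|\nabla f|^2/W\leq4s|\nabla M|^2/p^4$.
Eq.~(\ref{trace}) then gives
\begin{equation}
\Gamma\geq\Gamma_0-\frac{q}{2\pi^2}\int d^3x\,M^2
-\frac{4}{3\pi^2q}\int d^3x\,|\nabla M|^2 .
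\label{stab}
\end{equation}
In particular, $\Gamma$ is finite for all $M\in H^1$.

\paragraph{The gradient term and its error:}
We now assume that $M$ is positive, integrable and twice continuously
differentiable, and that for some mass $\mu$
\begin{equation}
|\nabla\ln M|\leq\mu,\qquad \|\nabla\nabla\ln M\|\leq\mu^2,
\label{hyp}
\end{equation}
with the matrix norm in the second condition. These conditions allow an
exponential tail. They do not require $M$ to be large anywhere.

If the curl terms in eqs.~(\ref{eplus}), (\ref{eminus}) are ignored, the best
corrections are
$$\beta_*=p\left(\frac{f_1}{W}e_3-\frac{2f_3}{\Omega}e_1\right),\qquad
\alpha_*=(2f-1)f_3\,e_2-f_2\,e_3.$$
They cannot be used at small $W$, where their curls give a divergent integral.
We therefore set
$$\beta=\zeta\beta_*,\qquad\alpha=\zeta\alpha_*,\qquad
\zeta=\frac{W}{W+81\mu^2}.$$
The bounds become
\begin{align}
\E_+&=\int d^3x\left[p^2f+X+(1-\zeta)^2G_++|\curl\beta|^2\right],\nonumber\\
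\E_-&=\int d^3x\left[p^2f+X-(1-\zeta)^2G_--|\curl\alpha|^2/W\right],
\label{second}
\end{align}
where
$$G_+=\frac{p^2f_1^2}{W}+\frac{4p^2f_3^2}{\Omega},\qquad
G_-=f_2^2+\frac{(W-p^2)^2}{W\Omega}f_3^2.$$
The same function $X$ appears in both, because
$$X=f_2^2+f_3^2-G_+=G_--\frac{p^2}{W}(f_1^2+f_3^2).$$
Eq.~(\ref{avs}) gives $\av{G_+}=15\kappa$, $\av{X}=-11\kappa$ and
$\av{G_-}=9\kappa$. The middle value is the known gradient coefficient.

It remains to estimate the curls. We have
\begin{align*}
\beta&=p\,\psi_+(u_1e_3-2f\,u_3e_1),&\psi_+&=2\zeta p^2/\Omega^2,\\
\alpha&=\psi_-\left[(2f-1)u_3e_2-u_2e_3\right],&\psi_-&=2\zeta f(1-f).
\end{align*}
Since $W\partial_Wf=f(1-f)$ and $W\partial_W\zeta=\zeta(1-\zeta)$, each of the
functions $\psi=\psi_+,\ f\psi_+,\ \psi_-$ obeys $|W\partial_W\psi|\leq2\psi$.
Also
$$|W\partial_W[(2f-1)\psi_-]|\leq\left[2|2f-1|+2f(1-f)\right]\psi_-\leq2\psi_-.$$
Together with $\nabla W=2Wu$ and eq.~(\ref{hyp}), this yields
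$$|\curl\beta|\leq5\mu^2p\,(1+2f)\,\psi_+,\qquad|\curl\alpha|\leq10\mu^2\psi_-.$$
From eq.~(\ref{ints}),
\begin{align*}
\av{|\curl\beta|^2}&\leq200\,\mu^4\zeta^2\int_p\frac{p^4(1+2f)^2}{\Omega^4}
=\frac{825}{32}\,\frac{\mu^4\zeta^2}{\pi\sqrt W},\\
\av{|\curl\alpha|^2/W}&\leq800\,\mu^4\zeta^2W\int_p\frac{p^2}{\Omega^4}
=\frac{25}{2}\,\frac{\mu^4\zeta^2}{\pi\sqrt W}.
\end{align*}
Both coefficients are below 26. We change variable to $\omega=\sqrt W$, so that
$ds/2s=d\omega/\omega$. In either line of eq.~(\ref{second}), the last two terms
contribute to $\Gamma$, per unit volume and in absolute value, at most
$$\int_0^M\frac{d\omega}{\pi}\,
\frac{\frac{5}{16}\mu^2(9\mu)^4+26\,\mu^4\omega^2}{(\omega^2+81\mu^2)^2}
\leq\frac{26\mu^4}{\pi}\int_0^M\frac{d\omega}{\omega^2+81\mu^2}
=\frac{26\mu^3}{9\pi}\arctan\frac{M}{9\mu}.$$
As $26<9\pi$, we conclude that
\begin{equation}
\left|\,\Gamma-\Gamma_0+\frac{11}{48\pi}\,\N\,\right|
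\leq\mu^3\int d^3x\,\arctan\frac{M}{9\mu}.
\label{sharp}
\end{equation}

This also shows how far eq.~(\ref{main}) could be improved. Multiply a fixed
profile by a constant. When the constant tends to infinity, eq.~(\ref{sharp}) and
dominated convergence give $(\Gamma-\Gamma_0)/\N\to-11/48\pi$. When it tends to
zero, eq.~(\ref{stab}) and $\Gamma\leq0$ give $(\Gamma-\Gamma_0)/\N\to0$.
The lower constant in eq.~(\ref{main}) is thus within a factor $20/11$ of the best
possible one, and the upper constant cannot be made negative.

\paragraph{The coarse-grained prefactor:}
The bounds on $\E$ hold separately for each momentum, so a cutoff can be
inserted in eq.~(\ref{trace}) without spoiling them or gauge invariance.
For the mass-like cutoff of ref.~\cite{st}, a gauge boson contributes
$$U_k=-\frac{1}{6\pi}\left[(k^2+M^2)^{3/2}-k^3\right]$$
to the coarse-grained potential. Let $\vartheta_k=(1-k^2/p^2)^{1/2}$ for $p>k$ and
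$\vartheta_k=0$ otherwise. We define the prefactor by
\begin{equation}
-\ln A_k=\int_0^1\frac{ds}{2s}\av{(1-\vartheta_k)\,\E}.
\label{ak}
\end{equation}
It is ultraviolet finite, since $0\leq\E\leq\int d^3x\,W$ and
$1-\vartheta_k=O(k^2/p^2)$.

The change of variable $p^2\to p^2+k^2$ removes the weight $\vartheta_k$ from a
momentum integral. The term $p^2f$ of $\E_\pm$ therefore contributes
$$\int_p(1-\vartheta_k)\ln\left(1+\frac{M^2}{p^2}\right)
=\int_p\left[\ln\left(1+\frac{M^2}{p^2}\right)
-\ln\left(1+\frac{M^2}{p^2+k^2}\right)\right]=U_0-U_k$$
per unit volume. For $\alpha=\beta=0$ the gradient terms have a fixed sign, and
$0\leq1-\vartheta_k\leq1$. Hence, for all $k$,
\begin{equation}
-\ln A_k=\int d^3x\,(U_0-U_k)+R_k,\qquad
-\frac{5}{12\pi}\N\leq R_k\leq\frac{1}{12\pi}\N.
\label{akb}
\end{equation}
For finite $\N$, $R_k$ tends to $\Gamma-\Gamma_0$ as $k\to\infty$.

The first term in eq.~(\ref{akb}) is positive and can be large: its integrand is
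approximately $k^2M/4\pi$ for $M\gg k$. It suppresses $A_k$, as found in
ref.~\cite{st}. However, it cancels exactly against the $k$ dependence of the
action $S_k$ computed with $U_k$ on the same profile:
$$S_k-\ln A_k=S_0+R_k .$$
The electroweak estimate of ref.~\cite{st} neglects $k^2$ in the potential and
keeps it in the prefactor, so it misses this cancellation.

\paragraph{The electroweak phase transition:}
Let the gauge bosons have masses $M_a=g_a\phi$. Including $\Gamma_0$, the potential is
$$U=\frac12m^2\phi^2-\frac13\gamma|\phi|^3+\frac14\lambda\phi^4,\qquad
\gamma=\frac{1}{2\pi}\sum_ag_a^3.$$
As in ref.~\cite{st}, we measure lengths in units of $1/m$ and write
$\phi=\tilde\phi\,m^2/\gamma$. The critical bubble then depends only on
$h=9\lambda m^2/2\gamma^2\in(0,1)$. Its action is $S_b=m^3\tilde S(h)/\gamma^2$,
and
\begin{equation}
\frac{\sum_a\N_a}{S_b}=\frac{9\pi\rho(h)}{h}\,\epsilon,\qquad
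\epsilon=\lambda\,\frac{\sum_ag_a}{\sum_ag_a^3},\qquad
\rho=\frac{1}{\tilde S}\int d^3\tilde x\,
\frac{|\tilde\nabla\tilde\phi|^2}{\tilde\phi}.
\label{eps}
\end{equation}
In the Standard Model $\epsilon\approx0.70\,(m_H/100\,{\rm GeV})^2$. This is twice
the effective $\lambda/g$ of ref.~\cite{st}.

Let $\Delta S=\sum_a(\Gamma_a-\Gamma_{0,a})$ be the exact one-loop gauge
correction to the exponent on this bubble. Eq.~(\ref{main}) gives, for all
couplings and all $h$,
\begin{equation}
-\frac{15}{4}\,\frac{\rho}{h}\,\epsilon\;\leq\;\frac{\Delta S}{S_b}
\;\leq\;\frac34\,\frac{\rho}{h}\,\epsilon .
\label{ew}
\end{equation}
In the thin-wall limit $h\to1$ the wall is $\tilde\phi=3/(1+e^z)$, for which
$\int\tilde\phi'^2dz=\int\tilde\phi'^2dz/\tilde\phi=3/2$. Since
$\int|\tilde\nabla\tilde\phi|^2=3\tilde S$, we get $\rho\to3$. The ratio
$\Delta S/S_b$ is then confined between $-11.25\,\epsilon$ and $2.25\,\epsilon$.
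The estimate of ref.~\cite{st} corresponds to $12\,\epsilon$ or more, and lies
outside this range.

The sign follows from eq.~(\ref{sharp}). The bubble is smooth and positive, and
has the tail $\tilde\phi\propto e^{-\tilde r}/\tilde r$. It therefore satisfies
eq.~(\ref{hyp}) with $\mu/m$ a function of $h$ alone. At fixed $h$ and fixed
ratios of the $g_a$, we have $M_a/m\propto\epsilon^{-1/2}\tilde\phi$. The integrand
on the right of eq.~(\ref{sharp}) is bounded, and decays exponentially beyond
$\tilde r=O(\ln(1/\epsilon))$. For $\epsilon\to0$ we obtain
\begin{equation}
\Delta S=-\frac{33}{16}\,\frac{\rho}{h}\,\epsilon\,S_b
+O\!\left(\ln^3\frac1\epsilon\right),
\label{asy}
\end{equation}
where $\epsilon S_b\propto\epsilon^{-1/2}$. The gradient term used in
refs.~\cite{gauge,eks1,eks2} is thus the true leading one-loop correction, despite
the divergence of the terms that follow it. It is negative, so the determinant
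enhances the rate.

One may still ask whether the nonlocal determinant could deform the bubble enough
to change the barrier at leading order. To exclude this, we keep it in the action,
$$S[\phi]=\int d^3x\left[\frac12|\nabla\phi|^2+\frac12m^2\phi^2
+\frac14\lambda\phi^4\right]+\sum_a\Gamma[g_a|\phi|].$$
We define the barrier $S_*$ as the infimum of $\sup S$ over all continuous paths in
$H^1$ from $\phi=0$ to a configuration with $S<0$. No symmetry is imposed.
For a local action with a canonical kinetic term, this level equals the least
action of a critical bubble~\cite{jt}. That result requires an even $C^1$
potential which is negative somewhere, with $U'(\phi)/\phi$ tending to a positive
constant at the origin and $U'=o(\phi^5)$ at infinity. Our potentials meet these
conditions.

For an upper bound we use the path $\phi_b(x/\sigma)$, $\sigma\geq0$, where
$\phi_b$ is the bubble of $U$. Its kinetic and potential energies at $\sigma=1$
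are $3S_b/2$ and $-S_b/2$. By eq.~(\ref{main}),
$$S\leq\sigma\Big(\frac32S_b+\frac{1}{12\pi}\sum_a\N_a\Big)-\frac12\sigma^3S_b,$$
and we maximize over $\sigma$.
For a lower bound we use eq.~(\ref{stab}) with $q=8g_*^2/(3\pi^2\delta)$, where
$g_*^2=\sum_ag_a^2$ and $0<\delta<1$. It bounds $S$ from below by the local action
with its kinetic term multiplied by $1-\delta$ and $m^2$ reduced by
$\Delta m^2=8g_*^4/(3\pi^4\delta)$. Every admissible path for $S$ is admissible
for this action too, and a rescaling of lengths restores the canonical kinetic
term. For $\Delta m^2<m^2$ we arrive at
\begin{equation}
(1-\delta)^{3/2}\,S_b(m^2-\Delta m^2)\;\leq\;S_*\;\leq\;
S_b(m^2)\left(1+\frac{\rho\,\epsilon}{2h}\right)^{3/2}.
\label{barrier}
\end{equation}
With $\delta=\sqrt\epsilon$ we have $\Delta m^2/m^2=O(\sqrt\epsilon)$. As
$\tilde S(h)$ is continuous, $S_*/S_b\to1$ for $\epsilon\to0$. The back-reaction of
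the gauge determinant, taken to all orders, leaves the leading barrier unchanged.

These results concern the one-loop gauge determinant only. We have not bounded the
Higgs and Goldstone determinants, which do not grow as a power of $1/\epsilon$.
Two-loop gauge diagrams enter at the same order as the first term of
eq.~(\ref{asy})~\cite{eks2} and must be added in a complete prediction.
For $\epsilon$ of order one the range in eq.~(\ref{ew}) is wide, and the caution of
ref.~\cite{st} about the saddle-point expansion remains justified there.
We have also not settled whether $\Gamma\leq\Gamma_0$ holds for every profile.
It holds whenever $(11/48\pi)\N$ exceeds the right-hand side of
eq.~(\ref{sharp}), a condition that can be checked from the profile alone.

\end{document}
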